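\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem*{conv}{Conventions}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\rr}{{\mathfrak r}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title[Chen Groups of Arrangements]
{The Chen Groups of an Arrangement Are Not Combinatorial}
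\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ranks of the Chen groups of a complex hyperplane arrangement depend only
on the intersection lattice. We show that the groups themselves do not. For
each $m\ge 2$, we construct two line arrangements with the same lattice, such
that the fourth Chen group of the second is the quotient of that of the first
by a cyclic subgroup of order $m$. When $m=2$, both arrangements are defined
over $\Q$. Degree four is the first in which this can happen.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a finite set of lines in $\C\mathbb P^2$, let $M$ be the
complement of the corresponding planes in $\C^3$, and let $G=\pi_1(M)$. The
Chen groups of $\A$ are the abelian groups $\Theta_k(\A)=\gr_k(G/G'')$. By a
result of Massey~\cite{Ma}, they are the graded pieces of the Alexander
invariant $B=G'/G''$: if $I$ is the augmentation ideal, then
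$\Theta_k(\A)=I^{k-2}B/I^{k-1}B$ for $k\ge2$.

Cohen and Suciu~\cite{CS3} gave an algorithm for computing these groups, and
raised the problem of relating them to the intersection lattice $L(\A)$. They
found no lattice-isomorphic arrangements with different Chen groups. Even
Rybnikov's arrangements~\cite{Ry}, whose fundamental groups differ, are not
separated in this way. Suciu later judged it very likely that the Chen groups
are combinatorially determined~\cite[\S8.3]{Su}. For the ranks $\theta_k$,
this has been confirmed. Papadima and Suciu~\cite{PS} proved that all the
$\theta_k$ are determined by $L(\A)$. Suciu's formula for them in terms of
resonance, taken up by Cohen and Schenck~\cite{CSc} for $k\gg0$, has recently
been proved for $k\ge\max\{2,|\A|-1\}$ by Aprodu, Farkas, Raicu, and
Suciu~\cite{AFRS}.

In this paper, we show that the answer for the groups is negative. For every
$m\ge2$, we construct lattice-isomorphic arrangements $\A$ and $\A'$, defined
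over $\Q$ and $\Q(e^{2\pi i/m})$ respectively, and an exact sequence
\[
0\to\Z_m\to\Theta_4(\A)\to\Theta_4(\A')\to0
\]
(Theorem~\ref{thm:main}). It follows that every finite abelian group occurs as
such a kernel, and that one lattice can have arbitrarily many rational
realizations with pairwise non-isomorphic Chen groups. The first three Chen
groups are always combinatorial, so the degree is the least possible.

The closest earlier result is due to Artal Bartolo, Guerville-Ball\'e, and
Viu-Sos~\cite{AGV}. By a computer calculation, they showed that the
$2$-torsion in $\gr_4(G)$ and $\gr_5(G)$ is not combinatorial. Their paper
does not treat the Chen groups. Our distinguishing element, like theirs, is a
fourfold commutator attached to a triangle of double points. We evaluate it
by the linking invariant of Artal Bartolo, Florens, and
Guerville-Ball\'e~\cite{AFG}, which was studied for triangles in~\cite{GV}.
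Our starting configuration comes from the known correspondence, through
Menelaus' theorem, between triangulations and incidence theorems;
see~\cite{FP}, \cite{PSk}.

There are two new points. First, the element must survive modulo $G''$. We
achieve this by adding lines that complete many quintuples to braid
arrangements, since the pure braid group $P_4$ has no relations among
commutators of commutators in degree four. Second, we must rule out other
differences that could offset this one. We do so by adding further lines,
after which the triangle accounts for the only relation in degree four that is
not prescribed by the lattice. No machine computation is used.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:holo} compares $\Theta_4$ with its combinatorial model.
\item Section~\ref{sec:constr} contains the construction of $\A$ and $\A'$.
\item Section~\ref{sec:rel} reduces the difference between them to one
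element, killed by $m$.
\item Section~\ref{sec:funct} provides a functional that detects this element.
\item Section~\ref{sec:meta} carries the detection over to the metabelian
quotient.
\item Section~\ref{sec:main} gives the main theorem and its consequences.
\end{itemize}

\begin{conv}
We write $[g,h]=ghg^{-1}h^{-1}$ and ${}^gh=ghg^{-1}$. The lower central series
of a group is $\Gamma_k$, with quotients $\gr_k$, and $\Z_m=\Z/m\Z$. A double
point of an arrangement is a point lying on exactly two of its lines. Since
$G$ is the product of $\Z$ and the group of the projective complement, the two
groups have the same Chen groups in degrees $k\ge2$.
\end{conv}

\section{Chen Groups and the Holonomy Lie Ring}\label{sec:holo}

In this section, $\A$ is an arbitrary line arrangement. We describe the
relations in $\gr_4(G)$ that do not follow from those of degree two.

\subsection{The Holonomy Lie Ring}\label{subsec:holo}
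The group $H=H_1(M)$ has a basis of meridians $x_\ell$, $\ell\in\A$, with dual
basis $x_\ell^*$. For a point $P$, put $x_P=\sum_{\ell\ni P}x_\ell$, and let
$x_\A$ be the sum of all the $x_\ell$. Let $\rr\subset\bigwedge^2H$ be spanned
by the elements $x_\ell\wedge x_P$ with $P\in\ell$. The \emph{holonomy Lie
ring} $\h=\h(\A)$ is the free Lie ring on $H$ modulo the ideal generated by
$\rr$; compare~\cite{Ko}. It depends only on $L(\A)$. If $\B\subset\A$, then
killing the generators not in $\B$ defines a map $\h(\A)\to\h(\B)$.

For concurrent lines $\ell,i,j$, the form
\[
\omega_{\ell ij}=x_\ell^*\wedge x_i^*+x_i^*\wedge x_j^*+x_j^*\wedge x_\ell^*
\]
vanishes on $\rr$, and so is a functional on $\h_2$. The group $\h_2$ is a
direct sum, with one summand for each intersection point $P$. Fix a line
$\ell$ through $P$. Then the brackets $[x_i,x_j]$, for pairs of other lines
through $P$, form a basis of this summand, and the $\omega_{\ell ij}$ form the
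dual basis.

\subsection{Relations of Degree Four}
We use the standard presentation $G=F/R$; see~\cite{Ar}, \cite{CS2}. The group
$F$ is free on meridians. There is one relator for each intersection point $P$
and each line $\ell$ through $P$ but one. It is the commutator of two elements
with homology classes $x_\ell$ and $x_P$. The classes of the relators in
$\gr_2F=\bigwedge^2H$ form a basis of $\rr$. Hence there is an epimorphism
$\Psi:\h\to\gr G$.

The subgroup $G''$ lies in $\Gamma_4G$, and its image in $\gr_4G$ is
$[\gr_2G,\gr_2G]$. Therefore $\Theta_k(\A)=\gr_kG$ for $k\le3$, and
\begin{equation}\label{eq:theta4}
\Theta_4(\A)=\h_4\big/\bigl([\h_2,\h_2]+\ker\Psi_4\bigr).
\end{equation}

The kernel of the bracket $H\otimes\bigwedge^2H\to\gr_3F$ is the group of
Jacobi identities. This is $\bigwedge^3H$, embedded by
$\alpha\mapsto\sum_\ell x_\ell\otimes\iota_\ell\alpha$, where $\iota_\ell$
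denotes contraction with $x_\ell^*$. Put
\[
\Syz=\{\alpha\in\textstyle\bigwedge^3H\mid
\iota_\ell\alpha\in\rr\text{ for all }\ell\in\A\}.
\]
The first assertion below is known; see~\cite{PoS}.

\begin{prop}\label{prop:ob}
The map $\Psi_k$ is an isomorphism for $k\le3$. There is an epimorphism
$\ob:\Syz\to\ker\Psi_4$ with the following property. If $g_1,g_2,g_3,w\in G$
satisfy $[g_1,g_2]=[g_2,g_3]=[g_3,{}^wg_1]=1$, then their homology classes
satisfy $\bar g_1\wedge\bar g_2\wedge\bar g_3\in\Syz$ and
\begin{equation}\label{eq:ob}
\ob(\bar g_1\wedge\bar g_2\wedge\bar g_3)
=[\bar g_2,[\bar g_3,[\bar w,\bar g_1]]].
\end{equation}
In particular, $\ob$ vanishes on $x_\A\wedge\rr$.
\end{prop}

\begin{proof}
Write $\Gamma_k=\Gamma_kF$, $R_1=[F,R]$, and $R_2=[F,R_1]$. The abelian group
$R/R_1$ is generated by the relators, which are independent in $\gr_2F$. Thus
$R/R_1\cong\rr$ and $R\cap\Gamma_3=R_1$. The images of $R_1$ in $\gr_3F$ and
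of $R_2$ in $\gr_4F$ are $[H,\rr]$ and $[H,[H,\rr]]$. This proves the first
assertion, and shows that
\[
\ker\Psi_4=(R_1\cap\Gamma_4)\Gamma_5/R_2\Gamma_5 .
\]
Taking commutators gives an epimorphism $H\otimes\rr\to R_1/R_2$, whose
composite with the map to $\gr_3F$ is the bracket. So $\Syz$ maps onto
$(R_1\cap\Gamma_4)/R_2$, and hence onto $\ker\Psi_4$. This defines $\ob$.

Lift $g_1,g_2,g_3,w$ to $F$. The three given commutators lie in $R$, so
$\bar g_1\wedge\bar g_2\wedge\bar g_3\in\Syz$. Its image is represented by
\begin{equation}\label{eq:rep}
[g_1,[g_2,g_3]]\,[g_2,[g_3,{}^wg_1]]\,[g_3,[g_1,g_2]].
\end{equation}
Consider the Hall--Witt identity
\[
[[g_1,g_2],{}^{g_2}g_3]\,[[g_2,g_3],{}^{g_3}g_1]\,[[g_3,g_1],{}^{g_1}g_2]=1 .
\]
Removing the conjugations changes each factor by an element of $\Gamma_4$ with
class in $[\gr_2F,\rr]\subset[H,[H,\rr]]$. Hence the product \eqref{eq:rep},
with $w$ replaced by $1$, lies in $R_2\Gamma_5$. Since
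$[g_3,{}^wg_1]\equiv[g_3,[w,g_1]]\,[g_3,g_1]$ modulo $\Gamma_4$,
formula~\eqref{eq:ob} follows.

Finally, $x_\A$ is the class of a central element of $G$, the orbit of the
circle action. Apply \eqref{eq:ob}, with $w=1$, to this element and the two
entries of any relator.
\end{proof}

\subsection{Triangles}\label{subsec:tri}
A \emph{triangle} is a triple of lines $a,b,c\in\A$, its sides, that meet
pairwise in double points, its vertices. The elements $x_a,x_b,x_c$ commute in
$\h$. Hence the map
\[
N_{abc}=\ad x_a\circ\ad x_b\circ\ad x_c:H\to\h_4
\]
is independent of the order of the factors. It kills $x_a$, $x_b$, $x_c$, and
\begin{equation}\label{eq:N}
N_{abc}(x_P)=0\quad\text{for every point $P$ on a side.}
\end{equation}
In particular, $N_{abc}(x_\ell)=0$ if $\ell$ meets a side in a double point.

Choose coordinates so that $a=\{z_2=0\}$, $b=\{z_0=0\}$, $c=\{z_1=0\}$, and
let $\epsilon_0,\epsilon_1,\epsilon_2$ be the standard basis of $\C^3$. Join
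$\epsilon_0$ to $\epsilon_1$ in the plane $a$, then $\epsilon_1$ to
$\epsilon_2$ in $b$, and $\epsilon_2$ to $\epsilon_0$ in $c$, by paths whose
interiors meet no other plane of the arrangement. Push the resulting loop
slightly into $M$, to obtain $w\in G$. A meridian of each side slides along
the corresponding path, and the two meridians at a vertex commute. So there
are meridians with $[g_a,g_b]=[g_b,g_c]=[g_c,{}^wg_a]=1$, and \eqref{eq:ob}
gives
\begin{equation}\label{eq:triangle}
\ob(x_a\wedge x_b\wedge x_c)=-\sum_{\ell\ne a,b,c}n_\ell\,N_{abc}(x_\ell).
\end{equation}
Here $n_\ell$ is the winding number, along the loop, of a linear form
defining~$\ell$.

\section{Arrangements from a Two-Complex}\label{sec:constr}

Fix $m\ge2$, and put $\zeta=e^{2\pi i/m}$. We now construct the two
arrangements. They come from two cocycles on a finely triangulated complex,
which no ruler construction of bounded length can tell apart.

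\subsection{The Complex}
Attach a disk to a circle by a map of degree $m$, triangulate the result, and
let $K$ be an iterated barycentric subdivision. We take $K$ so fine that every
closed edge path of length at most $108$ lies in an open star of the original
triangulation. Then every integral $1$-cycle of $\ell^1$-norm at most $108$ is
a boundary.

Since $K$ is a barycentric subdivision, its vertices are colored by $0,1,2$,
and each $2$-simplex has one vertex of each color. Let $E_r$ be the set of
edges joining color $r$ to color $r+1$ (mod $3$), oriented in that direction.
Orient each $2$-simplex so that its boundary is $e_0+e_1+e_2$, with
$e_r\in E_r$. Choose a $1$-cycle $\eta$ generating $H_1(K)=\Z_m$, an integral
$2$-chain $\gamma$, and a $1$-cocycle $\kappa$ with values in $\Z_m$, such that
\[
\partial\gamma=m\eta,\qquad\kappa(\eta)=1 .
\]

Choose algebraically independent positive real numbers $\tau_q$, one for each
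vertex $q$ of $K$. Let $\Z[u]$ be the polynomial ring with one variable $u_e$
for each edge. Define ring homomorphisms $\xi,\xi':\Z[u]\to\C$ as follows: if
$e$ runs from $q$ to $q'$, then
\[
\xi(u_e)=\tau_{q'}/\tau_q,\qquad\xi'(u_e)=\zeta^{\kappa(e)}\tau_{q'}/\tau_q .
\]
Each takes distinct values on distinct variables, and sends
$u_{e_0}u_{e_1}u_{e_2}$ to $1$ for every $2$-simplex.

\begin{lem}\label{lem:transfer}
Let $p\in\Z[u]$ have degree at most $54$, and regard $\xi(p)$ and $\xi'(p)$ as
Laurent polynomials in the $\tau_q$. Then each coefficient of $\xi'(p)$ is a
power of $\zeta$ times the corresponding coefficient of $\xi(p)$. In
particular, $\xi(p)=0$ if and only if $\xi'(p)=0$.
\end{lem}

\begin{proof}
The monomials of $p$ are $1$-chains of norm at most $54$. Two of them give the
same monomial in the $\tau_q$ precisely when their difference is a cycle. That
cycle is then a boundary, so $\kappa$ takes the same value on both.
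\end{proof}

\subsection{Strands and Spokes}
Let $a,b,c$ be the coordinate lines, as in~\ref{subsec:tri}. From now on,
``sides'' and ``vertices'' refer to this triangle. Call a line \emph{positive}
if it is defined by a form with three positive coefficients. Such a line
contains no vertex. Let $\calS$ be the set of lines
\begin{equation}\label{eq:S}
z_0+\xi(u_e)z_1+\xi(u_eu_{e'})z_2=0,\qquad e\in E_0,\ e'\in E_1 .
\end{equation}
The line \eqref{eq:S} meets $a$ in a point determined by $e$, and $b$ in a
point determined by $e'$. Thus $\calS$ consists of all the lines $PQ$, with
$P$ in a finite set $X\subset a$ and $Q$ in a finite set $Y\subset b$.

A $2$-simplex with boundary $e_0+e_1+e_2$ determines the line $s\in\calS$
indexed by $(e_0,e_1)$. Let $\gamma(s)$ be the coefficient of this simplex in
$\gamma$, and put $\gamma(s)=0$ for the remaining lines of $\calS$. The lines
of two simplices meet on $a$, $b$, or $c$ exactly when the simplices share
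their edge in $E_0$, $E_1$, or $E_2$, respectively. Since
$\partial\gamma=m\eta$,
\begin{equation}\label{eq:balanced}
\sum_{s\in\calS,\ s\ni P}\gamma(s)\equiv0\pmod m
\quad\text{for every point $P$ on a side.}
\end{equation}

Call the lines of $\calS\cup\{a,b\}$ \emph{strands}. The point $O=(1:0:-1)$
lies on $c$ and on no strand. The \emph{spokes} are $c$ and the lines joining
$O$ to the intersection points of strands other than $a\cap b$. Let $\B$ be
the arrangement of all strands and spokes.

We may assume that every line of $\B$ other than the sides is defined by a
form whose three coefficients are within $1/100$ of $1$. Indeed, let
$(1,p_1,p_2)$ and $(1,q_1,q_2)$ be the coefficients of two lines
$s,t\in\calS$. If $p_2=q_2$, these lines meet on $c$. Otherwise, the spoke
through $s\cap t$ has coefficients
\[
\Bigl(1,\ q_1+(1-q_2)\frac{p_1-q_1}{p_2-q_2},\ 1\Bigr).
\]
The spokes through $s\cap a$ and $s\cap b$ have coefficients $(1,p_1,1)$ and
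$(1,p_1/p_2,1)$. Replace each $\tau_q$ by $\tau_q^{1/n}$. As $n\to\infty$, the
displayed fraction has a finite limit, so all these vectors tend to $(1,1,1)$.
It suffices to take $n$ large.

\subsection{The Two Arrangements}\label{subsec:arr}
We enlarge $\B$ in three steps.

First, add every positive line that joins two intersection points of $\B$.

Second, fix $s_0\in\calS$. For each point at which a positive line constructed
so far meets a side, add the two lines joining it to the points at which $s_0$
meets the other two sides. These lines are again positive. Call the resulting
arrangement $\CC$. It has the following property:
\begin{equation}\label{eq:conn}
\parbox{0.8\textwidth}{Given two sides, every positive line of $\CC$ is linked
to $s_0$ by a chain of positive lines of $\CC$, in which consecutive lines
meet on one of those two sides.}
\end{equation}
To see this, suppose the two sides are $a$ and $b$. Every positive line either
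meets $s_0$ on $a\cup b$, or passes through one of the points of $a\cup b$
treated in the second step. Such a point has been joined to $s_0\cap b$ or to
$s_0\cap a$.

Joins and intersections are computed by cross products. So each line of $\CC$
is obtained by applying $\xi$ to a vector in $\Z[u]^3$. The degree of this
vector is at most $2$ for strands, $4$ for spokes, $16$ in the first step, and
$18$ in the second. Fix one such vector for each line, using the evident ones
for the sides and for $\calS$. Let $\CC'$ be the arrangement obtained by
applying $\xi'$ to the same vectors. Lemma~\ref{lem:transfer}, applied to the
minors of the matrix of these vectors, shows that $L(\CC')\cong L(\CC)$.

Third, choose a point $Z$ on no line that joins two intersection points of
$\CC$. Add the lines joining $Z$ to all intersection points of $\CC$ except
the three vertices. We call these lines \emph{rays}, and denote the resulting
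arrangement by $\A$. Construct $\A'$ from $\CC'$ in the same way. Each ray
contains exactly one of the old intersection points, so $L(\A')\cong L(\A)$.
We identify the two lattices, and write $\h=\h(\A)=\h(\A')$. In both
arrangements, $a,b,c$ is a triangle.

\section{The Relation Attached to the Triangle}\label{sec:rel}

Write $N=N_{abc}$. Every ray meets at least two sides in double points, so $N$
kills its meridian. Let $n_\ell$ and $n'_\ell$ be the winding numbers
of~\ref{subsec:tri} for $\A$ and $\A'$, and put
\[
\rho=\sum_\ell n_\ell N(x_\ell),\qquad\rho'=\sum_\ell n'_\ell N(x_\ell),
\]
where the sums are over $\CC\setminus\{a,b,c\}$.

\begin{prop}\label{prop:cyclic}
The kernel of $\Psi_4$ is generated by $\rho$ for $\A$, and by $\rho'$
for~$\A'$.
\end{prop}

\begin{proof}
The argument is the same for both arrangements. Let $\alpha\in\Syz$, with
alternating coefficients $\alpha(i,j,\ell)$. Since $\omega_{ijk}$ vanishes on
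$\iota_\ell\alpha$, we have
\begin{equation}\label{eq:syz}
\alpha(i,j,\ell)+\alpha(j,k,\ell)+\alpha(k,i,\ell)=0
\end{equation}
for all concurrent $i,j,k$ and all $\ell$. Fix a ray $v_0$. Subtracting
$x_\A\wedge\iota_{v_0}\alpha$ does not change $\ob(\alpha)$, so we may assume
that $\iota_{v_0}\alpha=0$. By \eqref{eq:syz} at $Z$, the function $\alpha$
then vanishes on every triple containing two rays.

Two lines $i,j$ of $\CC$ that are not both sides meet on a ray $v$, and then
\[
\alpha(i,j,\ell)=\alpha(v,j,\ell)-\alpha(v,i,\ell).
\]
Apply this first when $\ell$ is a ray, and then when $\ell\in\CC$. It follows
that $\alpha$ vanishes on every triple containing at most one side.

Now let $i,j$ be lines other than the sides that meet on $a$ or on $b$. By
\eqref{eq:syz}, $\alpha(a,b,i)=\alpha(a,b,j)$. So, by \eqref{eq:conn}, the
function $\alpha(a,b,\cdot)$ is constant on the set consisting of
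$\CC\setminus\{a,b,c\}$ and the rays through old intersection points on
$a\cup b$. Each remaining ray $v$ forms a triangle with $a$ and $b$. The same
holds for the other pairs of sides. Thus $\alpha$ is an integral combination
of $x_a\wedge x_b\wedge x_c$, of the elements
\[
x_a\wedge x_b\wedge x_\A\quad\text{and}\quad x_a\wedge x_b\wedge x_v
\]
with $v$ as above, and of their analogues for the other pairs.

The map $\ob$ kills $x_a\wedge x_b\wedge x_\A$, by Proposition~\ref{prop:ob}.
In view of \eqref{eq:triangle}, it remains to show that $N_{abv}=0$. Let
$P\notin a\cup b$ be the intersection point of $\CC$ on $v$. Every ray meets
$a$ or $b$ in a double point, and every line of $\CC$ not through $P$ meets
$v$ in a double point. So $N_{abv}$ kills the meridians of all these lines. If
$\ell\in\CC$ passes through $P$, then it is the only line through $\ell\cap a$
not yet accounted for, and \eqref{eq:N} gives $N_{abv}(x_\ell)=0$.
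\end{proof}

\begin{prop}\label{prop:wind}
We have $\rho=0$ and $m\rho'=0$. Moreover,
\[
\sum_{s\in\calS}\gamma(s)\,n'_s\equiv1\pmod m .
\]
\end{prop}

\begin{proof}
For $\A$, take the three paths close to the real segments
$[\epsilon_r,\epsilon_{r+1}]$. A form with positive coefficients is positive
on these segments. So $n_\ell=0$ for every positive line, and $\rho=0$.

Let $\ell$ be a line of $\CC'$ other than the sides, with coefficients
$(p_0,p_1,p_2)$. Let $P_0,P_1,P_2$ be its intersections with $a,b,c$. The
ratio $h'(P_r)=p_{r+1}/p_r$ depends only on the point $P_r$. The same is true
of the integral $\lambda(P_r)$ of $d\log(p_rz_r+p_{r+1}z_{r+1})$ along the
path from $\epsilon_r$ to $\epsilon_{r+1}$. We have $\exp\lambda=h'$ and
\begin{equation}\label{eq:wind}
2\pi i\,n'_\ell=\lambda(P_0)+\lambda(P_1)+\lambda(P_2).
\end{equation}

The edges of $K$ label some of these points, so $\lambda$ defines a
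$1$-cochain on $K$, with $\exp\lambda(e)=\xi'(u_e)$. In particular,
$\exp\lambda(\eta)=\zeta$. By \eqref{eq:wind},
\[
\sum_s\gamma(s)\,n'_s=\frac{\lambda(\partial\gamma)}{2\pi i}
=\frac{m\lambda(\eta)}{2\pi i}\equiv1\pmod m .
\]

Let $\Pi$ be the abelian group generated by all the points $P_r$, with one
relation $P_0+P_1+P_2=0$ for each $\ell$. The ratios define a homomorphism
$h':\Pi\to\C^*$. The corresponding ratios for $\CC$ define a homomorphism $h$
with positive values. Let $y\in\Pi$ have finite order. Then $h(y)=1$, and
$h'(y)$ is a root of unity. Fix a monomial order on the $\tau_q$. The leading
coefficient is a homomorphism $\Q(\zeta)(\tau)^*\to\Q(\zeta)^*$ that fixes the
constants. By Lemma~\ref{lem:transfer}, its values on $h(y)$ and $h'(y)$
differ by a power of $\zeta$. Hence $h'(y)^m=1$.

Thus $(h')^m$ is trivial on the torsion of $\Pi$, and so equals
$\exp\circ\,\mu$ for some homomorphism $\mu:\Pi\to\C$. The numbers
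$k(P)=(m\lambda(P)-\mu(P))/2\pi i$ are integers, and \eqref{eq:wind} gives
$mn'_\ell=k(P_0)+k(P_1)+k(P_2)$. Since $N$ kills the meridians of sides and
rays, \eqref{eq:N} yields $m\rho'=\sum_Pk(P)N(x_P)=0$.
\end{proof}

\section{A Functional on the Holonomy Lie Ring}\label{sec:funct}

We now construct a homomorphism $\h_4(\B)\to\Z_m$ that detects $\rho'$.

\subsection{A Bilinear Form}
Let $V$ be the free abelian group on $\calS$, and regard $\gamma$ as a
homomorphism $V\to\Z_m$. Let $\sigma_P\in V$ be the sum of the lines of
$\calS$ through a point $P$, and let $\sigma$ be the sum of all of them. Let
$V_a$ and $V_b$ be spanned by the $\sigma_P$ with $P\in X$ and $P\in Y$,
respectively. By \eqref{eq:balanced}, $\gamma$ vanishes on $V_a+V_b$.

\begin{lem}\label{lem:beta}
There is a homomorphism $\beta:V\otimes V\to\Z_m$ such that:
\begin{enumerate}
\item $\beta$ vanishes on $V_a\otimes V_a$, $V_a\otimes V_b$, and
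$V_b\otimes V_b$;
\item for $s\in\calS$ and $P\in s$, the value
$\beta(s\otimes\sigma_P-\sigma_P\otimes s)$ is $\gamma(s)$ if $P\in c$, and
$0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
We first construct the alternating part of $\beta$. For each point $P$ at
which $\calS$ meets $c$, choose $s_P\in\calS$ through $P$. Define an
alternating form $g_c$ by setting $g_c(s,s_P)=\gamma(s)$ for the other lines
$s$ through $P$, and letting $g_c$ vanish on all remaining unordered pairs. By
\eqref{eq:balanced}, for $P\in s$ the value $g_c(s,\sigma_P)$ is $\gamma(s)$
if $P\in c$, and $0$ otherwise. In particular, $g_c(\cdot,\sigma)=\gamma$.

Fix $P_0\in X$ and $Q_0\in Y$. Define an alternating form $g_a$, supported on
pairs of lines through $Q_0$, by
\[
g_a(PQ_0,P'Q_0)=g_c(\sigma_P,\sigma_{P'}),\qquad P,P'\in X .
\]
It agrees with $g_c$ on $V_a\times V_a$, and vanishes on $V_b\times V_b$. Also
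$g_a(PQ_0,\sigma_{Q_0})=g_c(\sigma_P,\sigma)=0$, so that
$g_a(s,\sigma_{Q})=0$ for every $s$ and every point $Q\in s$. Define $g_b$
symmetrically, on pairs of lines through $P_0$. Then $g=g_c-g_a-g_b$ takes the
values prescribed in~(2), and vanishes on $V_a\times V_a$ and on
$V_b\times V_b$.

The following is an ordered basis of $V$: first the $\sigma_Q$ with
$Q\in Y\setminus\{Q_0\}$, then $\sigma$, then the $\sigma_P$ with
$P\in X\setminus\{P_0\}$, and last the lines $PQ$ with $P\ne P_0$ and
$Q\ne Q_0$. For basis elements $y,y'$, put $\beta(y\otimes y')=g(y,y')$ if $y$
precedes $y'$, and $\beta(y\otimes y')=0$ otherwise. Then
$\beta(y\otimes y'-y'\otimes y)=g(y,y')$ for all $y,y'\in V$, which gives~(2).
No basis element of $V_a$ precedes a basis element of $V_b$, so (1) holds as
well.
\end{proof}

\subsection{The Action of the Spokes}
Let $T$ be the free associative ring on the strands, and let $\f\subset T$ be
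the free Lie ring. For a spoke $v$, let $D_v$ be the derivation of $T$ that
sends a strand $y$ to $[y,\sum y']$, where the sum is over the strands $y'$
through $y\cap v$. Let $J$ be the smallest ideal of $\f$ that contains $[a,b]$
and is stable under all the $D_v$, and put $\bar\f=\f/J$. Sending $x_y$ to $y$
for each strand, and $x_v$ to $D_v$ for each spoke, defines a homomorphism
\begin{equation}\label{eq:semi}
\h(\B)\to\bar\f\rtimes\Der(\bar\f).
\end{equation}
Indeed, the relation at $a\cap b$ holds in $\bar\f$. Every other intersection
point except $O$ lies on exactly one spoke $v$, and its relations hold by the
definition of $D_v$. As for $O$, let $\Sigma$ be the sum of all strands. Then
$\sum_vD_v=-\ad\Sigma$ on $\bar\f$, and this commutes with each $D_v$, because
$D_v\Sigma=0$.

Define $\Omega$ on the words of length four in $T$ by
\[
\Omega(a\,s\,t\,b)=\beta(s\otimes t)\quad\text{for } s,t\in\calS,
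\]
and let $\Omega$ vanish on all other words.

\begin{lem}
The functional $\Omega$ vanishes on $J_4$.
\end{lem}

\begin{proof}
The group $J_4$ is spanned by $[\f_1,J_3]$ and the elements $D_vD_{v'}[a,b]$.
Each $D_v$ acts on words by inserting a letter, so every word in an element of
$J$ contains both $a$ and $b$. Since neither $ast$ nor $stb$ does, $\Omega$
vanishes on $[\f_1,J_3]$.

Let $W$ be the span of the words that contain both $a$ and $b$, but are not of
the form $ayb$ with $y$ a word in $\calS$. Then $D_vW\subset W$, and modulo
$W$,
\[
D_v(ayb)\equiv a\,(\sigma_{v\cap a}\,y+d_vy-y\,\sigma_{v\cap b})\,b ,
\]
where $d_v$ is the derivation with $d_vs=[s,\sigma_{v\cap s}]$. Put
$\nu=\sigma_{v'\cap a}-\sigma_{v'\cap b}\in V_a+V_b$. Then
$D_{v'}[a,b]\equiv a\nu b$, and
\[
\Omega(D_vD_{v'}[a,b])=\beta(\sigma_{v\cap a}\otimes\nu)+\beta(d_v\nu)
-\beta(\nu\otimes\sigma_{v\cap b}).
\]
The outer terms vanish by Lemma~\ref{lem:beta}(1). By
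Lemma~\ref{lem:beta}(2), the middle term is $0$ if $v\ne c$, and is
$\gamma(\nu)=0$ if $v=c$.
\end{proof}

Now compose $\h\to\h(\B)$ with \eqref{eq:semi}, take the component in
$\bar\f_4$, and apply $\Omega$. This gives a homomorphism $\h_4\to\Z_m$, which
we also call $\Omega$.

\begin{prop}\label{prop:value}
We have $\Omega(\rho')=-1$.
\end{prop}

\begin{proof}
For $s\in\calS$, the image of $N(x_s)$ in $\bar\f$ is $[a,[b,d_cs]]$. So
$\Omega(N(x_s))=-\beta(d_cs)=-\gamma(s)$. For a spoke $v$, the image of
$N(x_v)=[x_b,[x_c,[x_a,x_v]]]$ is $-[b,[a,d_c\sigma_{v\cap a}]]$. So
$\Omega(N(x_v))=\gamma(\sigma_{v\cap a})=0$. Lines outside $\B$ contribute
nothing, and the result follows from Proposition~\ref{prop:wind}.
\end{proof}

\section{Passage to the Metabelian Quotient}\label{sec:meta}

The functional $\Omega$ need not vanish on $[\h_2,\h_2]$. We show that it
vanishes on the torsion of this group, which is enough.

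\subsection{Braid Subarrangements}
A \emph{frame} is a quintuple $(\ell;i,i';k,k')$ of distinct lines of $\B$,
such that $\ell,i,i'$ pass through one point, and $\ell,k,k'$ through another.
Its two \emph{diagonals} join $i\cap k$ to $i'\cap k'$, and $i'\cap k$ to
$i\cap k'$. The frame is \emph{complete} if at least one diagonal belongs to
$\A$. Its \emph{form} is the functional
$\omega_{\ell ii'}\wedge\omega_{\ell kk'}$ on $\bigwedge^2\h_2$.

\begin{lem}\label{lem:braid}
Suppose the image of $\psi\in\bigwedge^2\h_2$ under the bracket has finite
order in $\h_4$. Then the form of every complete frame vanishes on~$\psi$.
\end{lem}

\begin{proof}
The frame and a diagonal in $\A$ are the six lines joining four points in
general position. They form a braid arrangement $\DD\subset\A$, with group
$P_4$. The form of the frame factors through
$\bigwedge^2\h_2(\DD)\cong\Z^6$. The bracket maps this group to $\gr_4P_4$,
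with cokernel $\Theta_4(\DD)$. The rank of $\gr_4P_4$ is $18+3=21$,
by~\cite{FR}, and the rank of $\Theta_4(\DD)$ is $15$, by~\cite{CS1}. So the
bracket is injective on $\bigwedge^2\h_2(\DD)$. It kills a non-zero multiple
of the image of $\psi$, and therefore that image is zero.
\end{proof}

\begin{lem}\label{lem:complete}
A frame $(\ell;i,i';k,k')$ is complete if $k$ is a side, and $\ell$ and $k'$
are not.
\end{lem}

\begin{proof}
Let $k=\{z_r=0\}$. Choose forms $f_\ell$ and $f_{k'}$ for $\ell$ and $k'$,
with all coefficients within $1/100$ of $1$. Since the three lines are
concurrent, $f_\ell=\delta z_r+\mu f_{k'}$ for some real $\delta$ and $\mu$.
Comparing coefficients gives $|\delta|<1/10$.

We may also write $f_\ell=f_i+f_{i'}$, for suitably scaled real forms of $i$
and $i'$. In one of them, say $f_i$, the coefficient of $z_r$ exceeds $2/5$.
As $i\ne k$, the line $i$ is then not a side. So it is positive, and all
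coefficients of $f_i$ are positive. Hence the same is true of
\[
f_i-\delta z_r=\mu f_{k'}-f_{i'} .
\]
This form vanishes at $i\cap k$ and at $i'\cap k'$. It defines a positive
diagonal, which belongs to $\A$ by the first step of~\ref{subsec:arr}.
\end{proof}

\begin{prop}\label{prop:meta}
The functional $\Omega$ vanishes on every element of finite order in
$[\h_2,\h_2]$.
\end{prop}

\begin{proof}
Let $\Phi(y,y')=\Omega([y,y'])$, an alternating form on $\h_2(\B)$. By
Lemma~\ref{lem:braid}, it suffices to express $\Phi$ as a $\Z_m$-linear
combination of forms of complete frames.

Use the bases of~\ref{subsec:holo}. At a point $P\ne O,\,a\cap b$, take the
fixed line to be the spoke $v_P$, so that the basis consists of brackets of
strands. The summand at $a\cap b$ is zero. Below, $s$ and $t$ denote lines of
$\calS$.

The form $\Phi$ vanishes on two elements of the summand at $O$, since their
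bracket has no component in $\bar\f$. It vanishes on two brackets of strands,
unless one involves $a$ and the other $b$. It also vanishes on the pair
$[x_v,x_{v'}]$, $[x_s,x_t]$, for spokes $v,v'$. Indeed, a word of
$D_vD_{v'}(st)$ contributes to $\Omega$ only if one derivation inserts $a$
before $s$ and the other inserts $b$ after $t$, and this contribution is
symmetric in $v$ and $v'$. Consequently, $\Phi$ is a combination of forms of
three kinds:
\[
\omega_{v_Pvv'}\wedge\omega_{v_Pas},\qquad
\omega_{v_Qvv'}\wedge\omega_{v_Qbt},\qquad
\omega_{v_Pas}\wedge\omega_{v_Qbt},
\]
where $P=a\cap s\in X$ and $Q=b\cap t\in Y$. For the first two kinds, we have
used the basis at $O$ with fixed line $v_P$ or $v_Q$. These are forms of
complete frames, by Lemma~\ref{lem:complete}.

For the third kind, let $\ell=PQ\in\calS$, and expand
\[
\omega_{v_Pas}=\omega_{\ell as}+\omega_{\ell v_Pa}+\omega_{\ell sv_P},\qquad
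\omega_{v_Qbt}=\omega_{\ell bt}+\omega_{\ell v_Qb}+\omega_{\ell tv_Q}.
\]
A term with a repeated index is zero. Each remaining product is the form of a
frame. If this frame contains $a$ or $b$, it is complete by
Lemma~\ref{lem:complete}. The only other frame is $(\ell;s,v_P;t,v_Q)$. One of
its diagonals joins $s\cap t$ to $v_P\cap v_Q=O$, and so is a spoke.
\end{proof}

\section{The Main Theorem and Further Examples}\label{sec:main}

\begin{thm}\label{thm:main}
For every $m\ge2$, there are lattice-isomorphic line arrangements $\A$ and
$\A'$, defined over $\Q$ and $\Q(e^{2\pi i/m})$ respectively, and an exact
sequence
\[
0\to\Z_m\to\Theta_4(\A)\to\Theta_4(\A')\to0 .
\]
In particular, the fourth Chen group is not determined by the intersection
lattice, even among arrangements defined over $\Q$. The Chen groups of degree
at most three are determined by the lattice.
\end{thm}

\begin{proof}
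Take the arrangements of~\ref{subsec:arr}. By \eqref{eq:theta4} and
Propositions~\ref{prop:cyclic} and~\ref{prop:wind},
\[
\Theta_4(\A)=\h_4/[\h_2,\h_2],\qquad
\Theta_4(\A')=\Theta_4(\A)/\langle\rho'\rangle ,
\]
and $m\rho'=0$ in $\h_4$. Suppose $j\rho'\in[\h_2,\h_2]$. Then
$\Omega(j\rho')=0$ by Proposition~\ref{prop:meta}, so $m$ divides $j$ by
Proposition~\ref{prop:value}. Thus $\rho'$ has order exactly $m$ in
$\Theta_4(\A)$. The torsion subgroups of $\Theta_4(\A)$ and $\Theta_4(\A')$
therefore have different orders.

To obtain the stated fields of definition, replace the $\tau_q$ by nearby
rational numbers. A minor that vanished did so identically in the $\tau_q$,
and the other minors remain non-zero. So the lattices of $\CC$ and $\CC'$ are
unchanged, as are the winding numbers of their lines. Then choose $Z$
rational. The ring $\h$ and the elements $\rho$, $\rho'$ are unaffected, and
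Proposition~\ref{prop:cyclic} still applies.

The last assertion is contained in Proposition~\ref{prop:ob}.
\end{proof}

\begin{cor}
\begin{enumerate}
\item For every finite abelian group $A$, there are lattice-isomorphic line
arrangements $\A$ and $\A'$, and an exact sequence
$0\to A\to\Theta_4(\A)\to\Theta_4(\A')\to0$.
\item For every $n$, there are $n+1$ lattice-isomorphic line arrangements,
defined over $\Q$, whose fourth Chen groups are pairwise non-isomorphic.
\item The fourth Chen group of the fundamental group of the Milnor fiber of an
arrangement is not determined by the intersection lattice.
\end{enumerate}
\end{cor}

\begin{proof}
The group of a product of central arrangements is the product of their groups,
and its Chen groups are the direct sums of theirs. Passing to a generic
three-dimensional linear section preserves the group, by Zariski's theorem,
and truncates the lattice. For (1), apply this to one pair from
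Theorem~\ref{thm:main} for each cyclic factor of $A$. For (2), take $m=2$, and
use $j$ copies of $\A'$ and $n-j$ copies of $\A$, for $0\le j\le n$. The
resulting torsion subgroups have distinct orders.

For (3), add a generic line to each arrangement of a pair. This replaces $G$
by $G\times\Z$. The group of the Milnor fiber is the kernel of the
homomorphism $G\times\Z\to\Z$ that sends every meridian to $1$, and this
kernel is isomorphic to $G$.
\end{proof}

\begin{rem}
The arrangements above are large, and we have not tried to minimize the number
of lines. We do not know whether their Chen groups differ in any degree
$k\ge5$. Nor does our method decide whether the support of the complex
Alexander invariant, or the first Betti number of the Milnor fiber, is
combinatorial: the difference we detect is a finite group, and disappears over
$\Q$.
\end{rem}

\begin{thebibliography}{AFRS}

\bibitem[AFRS]{AFRS} M.~Aprodu, G.~Farkas, C.~Raicu, A.~Suciu,
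\emph{Suciu's conjecture on hyperplane arrangements}, arXiv:2610.06683.

\bibitem[AFG]{AFG} E.~Artal Bartolo, V.~Florens, B.~Guerville-Ball\'e,
\emph{A topological invariant of line arrangements},
Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{17} (2017).

\bibitem[AGV]{AGV} E.~Artal Bartolo, B.~Guerville-Ball\'e, J.~Viu-Sos,
\emph{Fundamental groups of real arrangements and torsion in the lower central
series quotients}, Exp. Math. \textbf{29} (2020); arXiv:1704.04152.

\bibitem[Ar]{Ar} W.~Arvola, \emph{The fundamental group of the complement of
an arrangement of complex hyperplanes}, Topology \textbf{31} (1992), 757--765.

\bibitem[CSc]{CSc} D.~Cohen, H.~Schenck, \emph{Chen ranks and resonance},
Adv. Math. \textbf{285} (2015); arXiv:1312.3652.

\bibitem[CS1]{CS1} D.~Cohen, A.~Suciu, \emph{The Chen groups of the pure braid
group}, Contemp. Math. \textbf{181} (1995), 45--64.

\bibitem[CS2]{CS2} D.~Cohen, A.~Suciu, \emph{The braid monodromy of plane
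algebraic curves and hyperplane arrangements}, Comment. Math. Helv.
\textbf{72} (1997), 285--315.

\bibitem[CS3]{CS3} D.~Cohen, A.~Suciu, \emph{Alexander invariants of complex
hyperplane arrangements}, Trans. Amer. Math. Soc. \textbf{351} (1999);
arXiv:alg-geom/9703030.

\bibitem[FR]{FR} M.~Falk, R.~Randell, \emph{The lower central series of a
fiber-type arrangement}, Invent. Math. \textbf{82} (1985), 77--88.

\bibitem[FP]{FP} S.~Fomin, P.~Pylyavskyy, \emph{Incidences and tilings},
arXiv:2305.07728.

\bibitem[GV]{GV} B.~Guerville-Ball\'e, J.~Viu-Sos, \emph{Configurations of
points and topology of real line arrangements}, Math. Ann. \textbf{374}
(2019); arXiv:1702.00922.

\bibitem[Ko]{Ko} T.~Kohno, \emph{On the holonomy Lie algebra and the nilpotent
completion of the fundamental group of the complement of hypersurfaces},
Nagoya Math. J. \textbf{92} (1983), 21--37.

\bibitem[Ma]{Ma} W.~Massey, \emph{Completion of link modules},
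Duke Math. J. \textbf{47} (1980), 399--420.

\bibitem[PS]{PS} S.~Papadima, A.~Suciu, \emph{Chen Lie algebras},
Int. Math. Res. Not. (2004); arXiv:math/0307087.

\bibitem[PoS]{PoS} R.~Porter, A.~Suciu, \emph{Homology, lower central series,
and hyperplane arrangements}, Eur. J. Math. \textbf{6} (2020).

\bibitem[PSk]{PSk} P.~Pylyavskyy, M.~Skopenkov, \emph{Incidences, tilings, and
fields}, arXiv:2505.02229.

\bibitem[Ry]{Ry} G.~Rybnikov, \emph{On the fundamental group of the complement
of a complex hyperplane arrangement}, Funct. Anal. Appl. \textbf{45} (2011),
137--148.

\bibitem[Su]{Su} A.~Suciu, \emph{Fundamental groups of line arrangements:
enumerative aspects}, Contemp. Math. \textbf{276} (2001); arXiv:math/0010105.

\end{thebibliography}

\end{document}
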